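# Nonlinear stage of modulational instability and the birth of quantum droplets in a two-dimensional Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The development of modulational instability from Gaussian noise is considered for a two-dimensional binary Bose-Einstein condensate with quantum fluctuations. The full nonlinear Gross-Pitaevskii equations are treated, for arbitrary couplings and densities in the unstable region. It is proved that, for weak noise and a large box, the condensate near every point follows a member of one family of exact solutions. This family depends neither on the noise nor on the box. The maximum and minimum densities converge to deterministic monotonic functions of time. The moment $t_c$ at which the density first exceeds a given threshold is obtained with a vanishing error. The number of droplets in a box of side $L$ then grows as $L^{2[1-e^{-2G(t-t_c)}]+o(1)}$, where $G$ is the maximum growth rate. The threshold need not be close to the initial density.

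## I. INTRODUCTION

Modulational instability (MI) is the mechanism by which a uniform wave amplifies its own ripples [1]. It is a common route to localized structures in fluids, optical media and Bose-Einstein condensates (BECs). A linear analysis gives the unstable wave numbers and their growth rates. It does not determine the shape of the nonlinear structures or the way their number grows.

In a binary BEC, quantum fluctuations can bind the atoms into quantum droplets (QDs) [2,3]. Two-dimensional QDs have recently been realized [4], and their stationary states and spectra have been computed for imbalanced mixtures [5].

The formation of QDs through MI was studied in 1D in Ref. [6] and in 2D by Otajonov, Tsoy and Abdullaev [7]. The latter work gives the linear threshold and the growth rate. It also estimates the onset time and the number of QDs, and follows the nonlinear stage numerically. Later works treat the linear gain of droplet-bearing backgrounds [8] and simulate MI in radial dam breaks [9]. We know of no analytical theory of the nonlinear stage for this model.

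For the 1D cubic equation, the nonlinear stage is described by means of integrability [10,11]. Large peaks in random waves have been related to optimal initial data [12], with rigorous results in the weakly nonlinear regime [13]. For the dissipative Allen-Cahn equation, the escape of small random data from an unstable state, including a double-logarithmic time shift, is derived in Ref. [14]. The present system is not integrable, not weakly nonlinear, and has no comparison principle.

In this work we obtain the noise-seeded dynamics of the model of Ref. [7] at perturbation amplitudes of order one. The results are the local form of the field, the extreme densities, the onset time and a growth law for the number of QDs. Section II A introduces the model. The patterns produced in the linear stage are classified in Sec. II B. Estimates independent of the box size are derived in Sec. II C, and the limiting solutions are constructed in Sec. II D. The main theorem is stated and proved in Sec. II E. Section III contains the conclusions.

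## II. THE MODEL AND RESULTS

### A. The model

In dimensionless form, the equations of Refs. [3,7] read

$$
i\partial_t\psi_j+\tfrac12\nabla^2\psi_j-\frac{\partial\mathcal E}{\partial n_j}\psi_j=0,\qquad
\mathcal E=\frac14\Big(\frac{n_1}{\sqrt{\sigma_2}}-\frac{n_2}{\sqrt{\sigma_1}}\Big)^2+p^2\log\frac{p}{\sqrt e}. \tag{1}
$$

Here $x\in\mathbb R^2$, $n_j=|\psi_j|^2$, $\sigma_j>0$ and $p=(\sigma_1n_1+\sigma_2n_2)/(2\sqrt{\sigma_1\sigma_2})$. The total density is $n=n_1+n_2$. The uniform state is $A_je^{-i\mu_jt}$ with $A_j>0$, and $n_0$, $p_0$ denote its values of $n$, $p$.

We put $\psi_j=(A_j+u_j)e^{-i\mu_jt}$ and regard $u$ as a vector in $\mathbb R^4$. Then

$$
\partial_tu=\tfrac i2\left[\nabla^2u-\mathcal H'(A+u)\right]=\mathcal Lu+F(u), \tag{2}
$$

where $\mathcal H(\phi)=\mathcal E(|\phi_1|^2,|\phi_2|^2)-\sum_j\mu_j|\phi_j|^2$ and the prime denotes the real gradient. The operator $\mathcal L$ is the linear part, so $F(0)=F'(0)=0$. The function $F$ is smooth except at $u=-A$, where its third derivatives diverge logarithmically. Hence $F''$ is locally Hölder continuous with any exponent below one.

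In Fourier space, the linear equation is

$$
\partial_t\,\mathrm{Re}\,u=\tfrac{k^2}{2}\,\mathrm{Im}\,u,\qquad \partial_t\,\mathrm{Im}\,u=-\big(\tfrac{k^2}{2}+2\hat c\big)\,\mathrm{Re}\,u,
$$

with $\hat c_{jl}=A_jA_l\,\partial^2\mathcal E/\partial n_j\partial n_l$ and

$$
\det\hat c=\tfrac14A_1^2A_2^2\big(\sigma_1^{-1/2}+\sigma_2^{-1/2}\big)^2\log(ep_0).
$$

We assume the instability condition $ep_0<1$ of Ref. [7]. Then $\hat c$ has exactly one negative eigenvalue $-G$. Its unit eigenvector $v$ has positive components, because $\hat c_{12}<0$. The growth rate is

$$
\lambda(k)=\sqrt{G^2-(k^2/2-G)^2}=G-(|k|-\kappa)^2+\dots,\qquad \kappa=\sqrt{2G}. \tag{3}
$$

On the ring $|k|=\kappa$, the growing eigenvector is $V=(1+i)v$. The amplitude of $u$ along it is $\alpha(u)=v\cdot(\mathrm{Re}\,u+\mathrm{Im}\,u)/2$.

The box is periodic, has an integer side $L$, and is divided into unit cells. The initial condition is $u=\epsilon\xi$, where $\xi$ is a centered Gaussian field with covariance $L^{-2}\sum_k\Sigma(k)e^{ik\cdot(x-x')}$. The real matrix $\Sigma(k)$ is a fixed radial Schwartz function. We assume that the spectral density $\mathcal S$ of $\alpha(\xi)$ on the ring is positive, and define

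$$
\tau=\frac12\log\frac{\sqrt\pi}{2\epsilon^2\mathcal SG\log L},\qquad
t_*=\frac{\tau+\frac14\log\tau}{G},\qquad h=2\sqrt{\log L}. \tag{4}
$$

All limits are taken as $\tau\to\infty$ with $L\ge\tau$. Thus $L$ may range from order $\log(1/\epsilon)$ to $\exp[o(\epsilon^{-2})]$.

We write "w.h.p." for "with probability tending to one". The time argument of $u$ is from now on $s=t-t_*\le S$, with $S$ arbitrary but fixed. Constants $C,c>0$ may depend on $S$, but not on $\epsilon$ or $L$.

### B. The linear stage of MI

Let $T(t)=e^{t\mathcal L}$. Diagonalizing $\hat c$ shows that the symbol of $T$ is bounded by $C(1+t)e^{Gt}$. Differentiation with Duhamel's formula and $\partial_k\hat{\mathcal L}=O(k)$ then gives

$$
|\partial_k^\gamma\hat T(t,k)|\le C(1+t)^{2|\gamma|+1}(1+|k|)^{|\gamma|}e^{Gt}. \tag{5}
$$

Away from the ring, $G$ can be replaced here by $G-c$. Near the ring, $\hat T=e^{\lambda t}\Pi(k)$ up to such smaller terms, where $\Pi$ is a smooth projector that equals $V\alpha(\cdot)$ on the ring.

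Consider the linear solution $u_{\rm lin}=T(t)\epsilon\xi$ and the amplitude $z(x)=\alpha(u_{\rm lin}(x,s=0))$. On the whole plane, Laplace's method and Eq. (3) give the variance $\epsilon^2\mathcal Se^{2Gt}\sqrt{G/(4\pi t)}\,[1+o(1)]$ for $\alpha(u_{\rm lin})$. By Eq. (4), this is $h^{-2}[1+o(1)]$ at $t=t_*$.

Each $k$-derivative of the Laplace integrand costs a factor $(1+t)^{1/2}$. The normalized covariance therefore decays faster than any power of $|x|/(1+t)^{1/2}$. Since $t\le CL$, its periodic images are smaller than any power of $1/L$. We obtain three facts:

1. Every space-time derivative of $u_{\rm lin}$ satisfies
$$
\mathbb E|\partial^\gamma u_{\rm lin}(x,s)|^2\le Ch^{-2}(1+|s|)^{1/2}e^{2Gs},\qquad -t_*\le s\le S. \tag{6}
$$
2. The covariance of $hz$ tends locally uniformly to $J_0(\kappa|x|)$. It is bounded by $C|x|^{-1/2}$, where $|x|$ is the periodic distance, because the spectrum is radial and $|J_0(r)|\le r^{-1/2}$.
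3. For bounded $s$, the variances of $h(u_{\rm lin}-e^{Gs}zV)$ and of its derivatives tend to zero, because its leading symbol vanishes on the ring.

Suppose that a Gaussian field and its first two derivatives have variances at most $\varsigma^2$ on a unit space-time cube. By the Sobolev and Borell inequalities [15], its supremum there exceeds $b\varsigma$ with probability at most $Ce^{-cb^2}$. We sum this bound over the $L^2=e^{h^2/2}$ cells and over unit time intervals. For a sufficiently large constant $B$, this gives

$$
\|u_{\rm lin}(s)\|_{C^3}\le Be^{3Gs/4}\ \ (-t_*\le s\le S)\ \text{ w.h.p.},\qquad
\sup_{x,\,|s|\le S}|u_{\rm lin}-e^{Gs}zV|\to0 \tag{7}
$$

in probability.

The local patterns of $z$ are described by real Herglotz waves,

$$
W(x)=\int_{S^1}e^{i\kappa x\cdot\omega}g(\omega)\frac{d\omega}{2\pi},\qquad \|W\|^2=\int_{S^1}|g|^2\frac{d\omega}{2\pi}. \tag{8}
$$

They form a Hilbert space with the reproducing kernel $J_0(\kappa|x-x'|)$. In particular, $|W(x)|\le\|W\|$. The Stein-Tomas theorem [16] gives $\|\partial^\gamma W\|_{L^6}\le C_\gamma\|W\|$.

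Let $d$ be a metric of locally uniform convergence. The ball $\mathcal B_a=\{\|W\|\le a\}$ is convex, translation invariant and compact in this metric. We write $z_y(x)=z(y+x)$. The following statement is a spatial version of Strassen's law [17].

**Lemma 1.** *Let $\eta>0$.*

*(a) For $0<a\le1$ there is $\delta>0$ such that, w.h.p., at most $L^{2(1-a^2)-\delta}$ cells contain a point $y$ with $d(z_y,\mathcal B_a)>\eta$. For $a=1$ there are therefore no such cells.*

*(b) For $\|W\|<1$ and any $\delta>0$, w.h.p. at least $L^{2(1-\|W\|^2)-\delta}$ cells contain a point $y$ with $d(z_y,W)<\eta$.*

*Proof.* For a signed measure $\ell$ with compact support, put $W_\ell(x)=\int J_0(\kappa|x-x'|)\,d\ell(x')$. Then $\ell(W)=\langle W_\ell,W\rangle$, and the variance of $h\ell(z_y)$ tends to $\|W_\ell\|^2$.

(a) By translation invariance, it suffices to consider integer $y$ and the uniform distance on a fixed large disk. By Eq. (7), all $z_y$ lie w.h.p. in a fixed compact set of functions on this disk. A function outside $\mathcal B_a$ belongs, by the Hahn-Banach theorem, to a half-space $\{\ell>b\}$ with $b>a\|W_\ell\|$. Finitely many such half-spaces cover the part of the compact set at a given distance from $\mathcal B_a$. For some $\delta>0$, each has probability at most $L^{-2a^2-2\delta}$, since $h^2/2=2\log L$. Markov's inequality gives the claim.

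(b) The functions $W_\ell$ are dense, so we may take $W=W_\ell$ with $0<a=\|W\|<1$. Choose a grid of spacing about $L^\beta$, with $\beta>0$ small. Let $X$ be the number of its sites with $\ell(z_y)>a^2$. Then $\mathbb EX=L^{2(1-a^2)-2\beta+o(1)}\to\infty$.

Correlations between different sites are $O(L^{-\beta/2})=o(h^{-2})$. Thus pair probabilities factorize up to a factor $1+o(1)$, and $X/\mathbb EX\to1$ by Chebyshev's inequality. Conditionally on $\ell(z_y)>a^2$, we have $\ell(z_y)\to a^2$. Gaussian regression on $\ell(z_y)$ leaves an independent remainder of order $1/h$, so $z_y\to W$ in conditional probability. The expected number of counted sites with $d(z_y,W)\ge\eta$ is therefore $o(\mathbb EX)$. ∎

### C. Estimates for non-decaying perturbations

The Sobolev norms of $u$ diverge with $L$, while the Schrödinger flow is unbounded in the uniform norm. A wave of frequency $N$ travels a distance of order $N$ in unit time, so we average it over disks of that radius. Spaces of this type were used for local well-posedness with bounded data in Ref. [18].

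Let $P_N$, $N=1,2,4,\dots$, be smooth dyadic frequency projectors, with $P_1$ containing the low frequencies. Define

$$
[f]_{R,q}=\sup_y\Big(R^{-2}\!\int_{|x-y|<R}|f|^q\,dx\Big)^{1/q},\qquad
\|f\|_Y=\sup_NN^{5/2}[P_Nf]_{N,2}. \tag{9}
$$

These norms are translation invariant, so convolutions with integrable kernels are bounded in them. For $R\le R'$ we have $[f]_{R',q}\le C[f]_{R,q}$ and $[f]_{R,2}\le(R'/R)[f]_{R',2}$. Bernstein's inequality gives $\|P_Nf\|_\infty\le CN^2[P_Nf]_{N,2}$. It follows that

$$
\|f\|_{C^{1/2}}\le C\|f\|_Y\le C\min\big(\|f\|_{C^3},\|f\|_{H^2(\mathbb R^2)}\big),\qquad
[P_{>R}f]_{R,2}\le CR^{-5/2}\|f\|_Y. \tag{10}
$$

We also use the weight $\rho_R=(1+|x-y|^2/R^2)^{-1}$, with any center $y$ and dyadic $R$.

**Lemma 2.** *For $t\ge0$,*

$$
\|T(t)f\|_Y\le Ce^{5Gt/4}\|f\|_Y,\qquad \|F(f)\|_Y\le C_M\|f\|_\infty\|f\|_Y\quad\text{if }\|f\|_\infty\le M. \tag{11}
$$

*If $w(s)=\int^sT(s-s')f(s')\,ds'$, then*

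$$
\|\rho_Rw(s)\|_2\le CR^{-3/2}\|w(s)\|_Y+C\int^se^{5G(s-s')/4}\|\rho_Rf(s')\|_2\,ds'. \tag{12}
$$

*Proof.* By Eq. (5), the derivatives of order $|\gamma|\le2$ of the symbol of $P_{\le R}T(t)$ are bounded by $CR^{|\gamma|}(1+t)^5e^{Gt}$. The Plancherel and Leibniz formulas show that this operator has norm at most $C(1+t)^5e^{Gt}$ in $L^2$ with the weight $\rho_R^{-1}$. By duality, the same holds with the weight $\rho_R$.

The norm $[f]_{R,2}$ is equivalent to $R^{-1}\sup_y\|\rho_Rf\|_2$, so the first estimate in Eq. (11) follows. Splitting $w=P_{\le R}w+P_{>R}w$ and using Eq. (10) gives Eq. (12).

For the nonlinear estimate, the block $N=1$ is bounded by $C\|f\|_\infty^2$. For $N\ge2$, put $g=P_{\le N}f$. By Eq. (10),

$$
[F(f)-F(g)]_{N,2}\le CN^{-5/2}\|f\|_\infty\|f\|_Y .
$$

To treat $F(g)$, we interpolate each dyadic piece of $g$ between $L^2$ and $L^\infty$ and sum. For $q\ge2$ and $j>5/q$, this yields

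$$
[\nabla^jg]_{N,q}\le CN^{j-5/q}\|f\|_Y^{2/q}\|f\|_\infty^{1-2/q}. \tag{13}
$$

Let $D=g(x-r)-g(x)$, and let $D_1$, $D_2$ be its Taylor terms of orders one and two in $r$. The kernel of $P_N$ annihilates polynomials in $r$. Up to such a polynomial, $F(g(x-r))$ equals

$$
F'(g)(D-D_1-D_2)+\tfrac12F''(g)(D-D_1,D+D_1)+O(|D|^{11/4}),
$$

where $F'$ and $F''$ are evaluated at $g(x)$, and $|F'(g)|\le C\|f\|_\infty$.

We apply Taylor's integral formula, Hölder's inequality and Eq. (13). The three terms require $(j,q)=(3,2)$, then $(2,3)$ and $(1,6)$, and finally $(1,11/2)$. The norm $[\,\cdot\,]_{N,2}$ of their sum is at most

$$
C\big(|r|^3N^{1/2}+|r|^{11/4}N^{1/4}\big)\|f\|_\infty\|f\|_Y .
$$

Integration against the kernel, whose width is $1/N$, gives $CN^{-5/2}\|f\|_\infty\|f\|_Y$. ∎

For periodic data, Eq. (11) gives a local solution by contraction on a ball of $Y$ in the $L^2$ metric of the box. By Gronwall's inequality, it continues as long as $\|u\|_\infty$ is bounded. Solutions that are bounded in $Y$ are also equicontinuous in $(x,s)$, because $\partial_sP_{\le N}u=O(N^2)$ and $P_{>N}u=O(N^{-1/2})$.

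### D. Solutions emerging from the uniform state

We call a bounded real solution of $\nabla^2W+\kappa^2W=0$ a *seed*. A *solution with seed $W$* is a continuous function $U$ such that $\|U(s)\|_Y\le Ce^{3Gs/4}$ for $s\le S$ and

$$
U(s)=e^{Gs}WV+\int_{-\infty}^sT(s-s')F(U(s'))\,ds'. \tag{14}
$$

We also consider sequences of solutions of Eq. (2), written as

$$
u_m(s)=f_m(s)+\int_{s_m}^sT(s-s')F(u_m(s'))\,ds'. \tag{15}
$$

Here $f_m$ solves the linear equation, and $s_m\to-\infty$ or $s_m=-\infty$.

Such sequences have the following compactness property. Suppose that $\|u_m(s)\|_Y\le Ce^{3Gs/4}$ and $f_m\to e^{Gs}WV$ locally uniformly. Then a subsequence of $u_m$ converges locally uniformly to a solution with seed $W$. Indeed, equicontinuity gives a limit, and the bound in $Y$ is inherited. Equation (15), tested against Schwartz functions, passes to the limit by dominated convergence, since $F(u_m)=O(e^{3Gs'/2})$.

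**Lemma 3.** *A seed has at most one solution, denoted $U_W$. For a Herglotz wave it exists for all $s$. On $\mathcal B_1$ it depends continuously on $W$ in the locally uniform topology, and for $s\le S$,*

$$
\|U_W\|_Y+\|U_W\|_{L^6}\le Ce^{Gs},\qquad \|U_W-e^{Gs}WV\|_\infty\le Ce^{2Gs}.
$$

*Proof.* Let $w$ be the difference of two solutions. Equations (11) and (14) give $\|w\|_Y\le Ce^{3Gs/2}$. By Eq. (12), the bounded function $\zeta(s)=e^{-5Gs/4}\|\rho_Rw\|_2$ satisfies

$$
\zeta(s)\le CR^{-3/2}+C\int_{-\infty}^se^{3Gs'/4}\zeta(s')\,ds'.
$$

Hence $\zeta\le CR^{-3/2}$, and letting $R\to\infty$ gives $w=0$.

Uniqueness implies that $U_W$ is translated and rotated together with $W$, and that

$$
U_{aW}(x,s)=U_W(x,s+G^{-1}\log a),\qquad a>0. \tag{16}
$$

It is thus enough to prove existence for $W\in\mathcal B_1$. We remove the slowly decaying part of the solution and control the rest by its energy, as is done for non-vanishing boundary conditions in Ref. [19].

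Let $Q$ be the quadratic part of $F$, and put

$$
U^{(1)}=e^{Gs}WV,\qquad U^{(2)}=(2G-\mathcal L)^{-1}Q(U^{(1)}),\qquad \bar U=U^{(1)}+U^{(2)}.
$$

The Fourier transform of $Q(U^{(1)})$ is supported in $|k|\le2\kappa$, where the resolvent has a smooth symbol. Therefore $U^{(1)}\in L^6\cap L^\infty$ and $U^{(2)}\in L^3\cap L^\infty$, together with all their derivatives.

The residual $\mathcal R=F(\bar U)-Q(U^{(1)})$ and its first two derivatives are bounded by products of three $L^6$ factors, or of one $L^6$ and one $L^3$ factor. So $\|\mathcal R\|_{H^2}\le Ce^{3Gs}$. With $\varphi=A+\bar U$, the remainder $w=U-\bar U$ obeys

$$
\partial_sw=\tfrac i2\left[\nabla^2w-\mathcal H'(\varphi+w)+\mathcal H'(\varphi)\right]+\mathcal R. \tag{17}
$$

Since $F$ is smooth near zero, a contraction in the norm $\sup_se^{-3Gs}\|w\|_{H^2}$ solves the corresponding integral equation for sufficiently negative $s$.

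To continue this solution, we introduce

$$
E=\int\Big[\tfrac12|\nabla w|^2+\mathcal H(\varphi+w)-\mathcal H(\varphi)-\mathcal H'(\varphi)\cdot w\Big]dx,\qquad
\Theta=|w|^2+|w|^4\log(2+|w|).
$$

The function $\varphi$ is bounded, and $\mathcal H$ grows as $|\phi|^4\log|\phi|$. For a large constant $C_1$, the quantity $\tilde E=1+E+C_1\|w\|_2^2$ is thus comparable to $1+\int(|\nabla w|^2+\Theta)\,dx$. Equation (17) gives

$$
\frac{dE}{ds}=\int\big[-\nabla^2w+\mathcal H'(\varphi+w)-\mathcal H'(\varphi)\big]\cdot\mathcal R\,dx
+\int\big[\mathcal H'(\varphi+w)-\mathcal H'(\varphi)-\mathcal H''(\varphi)w\big]\cdot\partial_s\varphi\,dx .
$$

Both integrals are at most $C\tilde E$, because $\mathcal R\in H^2\subset L^\infty$ and the last bracket is $O(\Theta)$. The same bound holds for $d\|w\|_2^2/ds$. Hence $\|w\|_{H^1}\le C$ for $s\le S$.

Next, with $b=\|w\|_\infty$, the chain rule gives

$$
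\|\mathcal H'(\varphi+w)-\mathcal H'(\varphi)\|_{H^2}\le C(1+b)^2\log(2+b)\,(1+\|w\|_{H^2}).
$$

Here we used $\|\nabla w\|_4^2\le Cb\|w\|_{H^2}$. The only term that involves a difference of third derivatives of $\mathcal H$ is bounded by $C(1+b)\log(2+b)\,|w|^{1/3}|\nabla\varphi|^2$. It lies in $L^2$ because $\nabla\varphi\in L^6$. This estimate also gives local existence in $H^2$, by contraction in the $L^2$ metric.

Put $\chi=e^e+\|w\|_{H^2}$. The Brezis-Gallouet inequality [20] states that $b^2\le C\log\chi$ when $\|w\|_{H^1}$ is bounded. Duhamel's formula then yields

$$
\chi(s)\le C+C\int^s\chi\log\chi\,\log\log\chi\,ds',
$$

where the integral starts at a fixed negative time. Since $\int^\infty d\chi/(\chi\log\chi\log\log\chi)$ diverges, $\chi$ stays bounded for $s\le S$, uniformly on $\mathcal B_1$. The stated bounds follow from Eq. (10). Continuity in $W$ follows from the compactness property and uniqueness. ∎

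The next statement transfers the bounds on $U_W$ to solutions in a large box.

**Lemma 4.** *Let $\mathcal C$ be a set of seeds whose solutions exist and obey $|U_W|\le M$ for $s\le S$. Let $u_m$ in Eq. (15) be periodic solutions or solutions with Herglotz seeds, with $\|f_m(s)\|_Y\le Be^{3Gs/4}$. Suppose that, for any points $y_m$, every subsequence of $f_m(y_m+\cdot)$ has a further subsequence that converges locally uniformly to $e^{Gs}WV$ with $W\in\mathcal C$.*

*Then, for large $m$, $u_m$ exists up to $S$ and $\|u_m(s)\|_Y\le Ce^{3Gs/4}$. Along each such subsequence, $u_m(y_m+\cdot)\to U_W$ locally uniformly.*

*Proof.* Let $\|f\|_\infty\le C_0\|f\|_Y$, and choose $s_0$ with $2C_0Be^{3Gs_0/4}<1$. As long as $s\le s_0$ and $\|u_m\|_\infty\le2C_0Be^{3Gs/4}$, Eq. (11) gives

$$
I\le B+CBe^{3Gs_0/4}I,\qquad I=\sup_{s'\le s}e^{-3Gs'/4}\|u_m(s')\|_Y .
$$

For sufficiently negative $s_0$, this implies $I\le3B/2$, which improves the assumed bound. By continuity, the bound holds up to $s_0$.

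Let $S_m$ be the first time at which $\|u_m\|_\infty=M+1$, or $S$ if there is no such time. Equation (11) and Gronwall's inequality bound $\|u_m\|_Y$ uniformly on $[s_0,S_m]$.

Suppose that $S_m<S$ infinitely often. Choose $y_m$ with $|u_m(y_m,S_m)|\ge M+\frac12$, and a subsequence with $S_m\to S_\infty$. By compactness and uniqueness, a further subsequence of $u_m(y_m+\cdot)$ converges to some $U_W$, $W\in\mathcal C$, for $s<S_\infty$. Equicontinuity gives $|U_W(0,S_\infty)|\ge M+\frac12$, which is a contradiction. Thus $S_m=S$ for large $m$. The convergence follows again from compactness and uniqueness. ∎

### E. The nonlinear stage of MI

Let $n_W=|A+U_W|^2$ be the density of the solution with seed $W$. We define

$$
\nu_+(s)=\max_{\|W\|\le1}n_W(0,s),\qquad \nu_-(s)=\min_{\|W\|\le1}n_W(0,s). \tag{18}
$$

These continuous functions depend only on $\sigma_j$ and $A_j$. By Eq. (16),

$$
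\max_{\|W\|\le a}n_W(0,s)=\nu_+(s+G^{-1}\log a), \tag{19}
$$

and similarly for the minimum. So $\nu_+$ is non-decreasing and $\nu_-$ is non-increasing. As $s\to-\infty$, Lemma 3 gives $\nu_\pm=n_0\pm2(A\cdot v)e^{Gs}+O(e^{2Gs})$, where $A\cdot v>0$.

As in Ref. [7], droplets are identified with islands of high density. We fix a threshold $n_c$ and mark the cells that contain a point with $n>n_c$. The number of droplets $K(t)$ is the number of connected clusters of marked cells.

**Theorem.** *Let $ep_0<1$, and let $\tau\to\infty$ with $L\ge\tau$. The following statements hold for all fixed $R$ and $S$. The limits in (a)-(c) are in probability.*

*(a) Local form of the field. The solution of Eq. (1) satisfies*

$$
\sup_y\ \inf_{\|W\|\le1}\ \sup_{|x|\le R,\ |s|\le S}|u(y+x,s)-U_W(x,s)|\to0. \tag{20}
$$

*The same holds with $\sup_W\inf_y$ in place of $\sup_y\inf_W$, so every member of the family occurs. At the highest peak of $z$, the limit is the radially symmetric solution with seed $J_0(\kappa|x|)$.*

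*(b) Extreme densities. Uniformly for $|s|\le S$, $\max_xn\to\nu_+(s)$ and $\min_xn\to\nu_-(s)$.*

*(c) Onset time and number of droplets. For all but countably many $n_c\in(n_0,\nu_+(\infty))$, the equation $\nu_+(s_c)=n_c$ has a unique root. For these thresholds, the density first exceeds $n_c$ at the time $t_c+o(1)$, where*

$$
t_c=\frac1G\Big(\tau+\frac14\log\tau\Big)+s_c. \tag{21}
$$

*For every fixed $t-t_c>0$,*

$$
\frac{\log K(t)}{\log L^2}\to1-e^{-2G(t-t_c)}. \tag{22}
$$

*(d) Background. Around a fixed point and at fixed $s$, $h(n-n_0)$ converges in distribution in $L^2_{\rm loc}$ to $2(A\cdot v)e^{Gs}\mathcal W$. Here $\mathcal W$ is the centered Gaussian field with covariance $J_0(\kappa|x|)$.*

*Proof.* We let the tolerances in Eq. (7) and in Lemma 1(a) with $a=1$ tend to zero, and the time window in the second part of Eq. (7) grow. This can be done slowly enough that these statements still hold w.h.p. Any sequence of realizations that obey them satisfies the hypotheses of Lemma 4, with $\mathcal C=\mathcal B_1$ and $f_m=u_{\rm lin}$. In particular, $\|u(s)\|_Y\le Ce^{3Gs/4}$ w.h.p.

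Moreover, for each $\eta'>0$ there is $\eta>0$ such that, w.h.p., for all $y$ and all $W\in\mathcal B_1$,

$$
d(z_y,W)<2\eta\quad\Longrightarrow\quad \sup_{|x|\le R,\ |s|\le S}|u(y+x,s)-U_W(x,s)|<\eta'. \tag{23}
$$

Otherwise there would be a violating sequence of such realizations with $d(z_{y_m},W_m)\to0$. Along a subsequence $W_m$ converges in $\mathcal B_1$, which contradicts Lemmas 3 and 4.

Equation (20) follows from Eq. (23) and Lemma 1(a). Its converse follows from Lemma 1(b), applied to a finite net in $\mathcal B_1$ whose elements have norms below one. Part (b) is a consequence of these two statements.

Lemma 1 also gives $\max z\to1$. If $\|W\|\le1$, then $\|W-J_0(\kappa|\cdot|)\|^2\le2-2W(0)$. This identifies the seed at the highest peak and completes part (a).

For part (c), a monotonic function is constant on at most countably many intervals, which gives the exceptional thresholds. Equation (21) follows from part (b) and from the bound $\|u\|_\infty\le Ce^{3Gs/4}$ at earlier times.

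Now fix $s>s_c$ and put $a_c=e^{-G(s-s_c)}$. If $a<a_c$, Eq. (19) shows that $n_W(0,s)$ is bounded away from $n_c$ from below on $\mathcal B_a$. By Eq. (23), every point with $n>n_c$ then has $d(z_y,\mathcal B_a)>\eta$ for some fixed $\eta$. By Lemma 1(a), at most $L^{2(1-a^2)}$ cells are marked.

If $a_c<a<1$, some $W\in\mathcal B_a$ has $n_W(0,s)>n_c$. By Eq. (23) and Lemma 1(b), at least $L^{2(1-a^2)-\delta}$ cells are marked. Letting $a\to a_c$ and $\delta\to0$, we find that $L^{2(1-a_c^2)+o(1)}$ cells are marked.

It remains to pass from cells to clusters. The functions $U_W$ are uniformly bounded in $L^6$ and $C^{1/2}$. Hence $n_W>(n_0+n_c)/2$ can occur in at most $m_0$ cells, with $m_0$ independent of $W$. By Eq. (20) with $R=2m_0+4$, w.h.p. no cluster has more than $m_0$ cells. This proves Eq. (22).

For part (d), put $w=u-u_{\rm lin}$. Then $\|w\|_Y\le Ce^{3Gs/2}$ and $|F(u)|\le C(|u_{\rm lin}|^2+e^{3Gs/2}|w|)$. Equation (12) and Gronwall's inequality give

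$$
\|\rho_Rw(s)\|_2\le CR^{-3/2}+C\int_{-t_*}^se^{-5Gs'/4}\big\|\rho_R|u_{\rm lin}(s')|^2\big\|_2\,ds'.
$$

By Eq. (6), the expectation of the integral is at most $CRh^{-2}$. With $R\sim h^{4/5}$, we get $w=O(h^{-6/5})$ in $L^2_{\rm loc}$, in probability. Facts 2 and 3 of Sec. II B then give $hu\to e^{Gs}\mathcal WV$. The term $h|u|^2$ in the density vanishes, since $u\to0$ locally uniformly by Eq. (23) with $W=0$. ∎

The threshold enters Eq. (22) only through the shift $s_c$. The reason is Eq. (16): a weaker seed goes through the same nonlinear evolution as a stronger one, only later.

Equation (21) refines the estimate $t_{th}\simeq G^{-1}\log(0.1A_0/\epsilon)$ of Ref. [7] by two unbounded terms. The delay $(4G)^{-1}\log\tau$ comes from the narrowing of the amplified band. The advance $(2G)^{-1}\log\log L$ comes from the rare strong seeds in a large box.

The field $\mathcal W$ is the random wave familiar from linear spinodal decomposition and wave chaos [21]. Its maxima have the density $\kappa^2/(8\sqrt3\,\pi)$ [22]. This is $\pi/(2\sqrt3)\approx0.91$ times the estimate $\kappa^2/(4\pi^2)$ of Ref. [7].

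We now show that the admissible thresholds extend far beyond the weakly nonlinear range. Take the symmetric case, $\sigma_1=\sigma_2$ and $A_1=A_2=A_0$. The seed $\cos\kappa x_1$ generates a periodic 1D solution. It is constructed by contraction for large negative $s$, and it stays bounded by conservation of mass and energy.

Let $W_m$ be the average of $\cos(\kappa x\cdot\omega)$ over directions $\omega$ within the angle $1/m$ of the $x_1$ axis. These are Herglotz waves, and all local limits of their translates have the form $a\cos(\kappa x_1+\theta)$ with $0\le a\le1$. By Lemma 4, $U_{W_m}$ converges locally to the 1D solution. By Eq. (16), the density of that solution therefore lies between $\nu_-(\infty)$ and $\nu_+(\infty)$.

We write $A_0+u_j=A_0\Phi$ and measure time in units of $1/G$ and length in units of $1/\sqrt G$. Here $G=A_0^2|\log(eA_0^2)|$, and the equation becomes

$$
i\Phi_s+\tfrac12\Phi_{x_1x_1}+(|\Phi|^2-1)\Phi=\vartheta\,\big(|\Phi|^2\log|\Phi|^2-|\Phi|^2+1\big)\Phi,\qquad \vartheta=\frac1{|\log(eA_0^2)|}.
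$$

The right-hand side vanishes to second order at $|\Phi|=1$, so the seed does not depend on $\vartheta$. The contraction and Gronwall's inequality in the periodic space $H^1$ show that the solution is continuous at $\vartheta=0$. There it is, up to a time shift, the Akhmediev breather [10],

$$
\Phi=\frac{i\cos\sqrt2x_1-\sqrt2\sinh s}{\sqrt2\cosh s-\cos\sqrt2x_1}.
$$

At $s=0$, its modulus ranges from $0$ to $1+\sqrt2$. Consequently,

$$
\liminf_{n_0\to0}\frac{\nu_+(\infty)}{n_0}\ge3+2\sqrt2\approx5.83,\qquad \lim_{n_0\to0}\frac{\nu_-(\infty)}{n_0}=0. \tag{24}
$$

Thus, in a dilute symmetric condensate, the theorem covers peaks more than five times denser than the background, as well as almost empty regions.

The condition $ep_0<1$ cannot be relaxed. For $ep_0\ge1$, the proof of Lemma 2 gives $\|T(t)f\|_Y\le C(1+t)^5\|f\|_Y$. The initial norm is w.h.p. at most $C\epsilon h$. The first step of the proof of Lemma 4, with the weight $(1+t)^5$, then gives $\|u\|_\infty\le C(\epsilon h)^{7/12}$ for $t\le(\epsilon h)^{-1/12}$. Hence no droplets form on any time scale logarithmic in $\epsilon h$.

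To indicate the physical scales, we take $n_0=0.2$ in the symmetric case, for which $G\approx0.13$. The characteristic time in Eq. (22) is then $1/(2G)\approx3.8$. With the time unit $0.2$–$6$ ms estimated for $^{39}$K in Ref. [7], this is about $0.8$–$23$ ms. The asymptotic parameter $h$ grows slowly and equals $4.3$ at $L=100$, so appreciable corrections should be expected in boxes of this size.

## III. CONCLUSIONS

We have described the nonlinear stage of noise-seeded MI in a two-dimensional binary BEC, for all couplings and densities with $ep_0<1$. Near every point, the condensate follows an exact solution generated by a Herglotz wave of norm at most one. The extreme densities are asymptotically deterministic and monotonic in the shifted time. The onset time is given by Eq. (21), and the number of droplets obeys Eq. (22) for almost every threshold between $n_0$ and $\nu_+(\infty)$.

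The results are proved for Gaussian noise and for arbitrary but fixed intervals of time around $t_c$. They do not cover the later stage, in which the droplets fill the box and merge. The function $\nu_+$ is characterized by Eq. (18), but it is not found in closed form. Whether it always reaches the equilibrium density of the liquid, and whether each island remains self-bound, are open questions.
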